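# EXACT DIFFUSIVITY OF INTERSTITIAL ATOMS BEYOND THE QUASI-EQUILIBRIUM APPROXIMATION: SECOND ORDER IN CONCENTRATION AND THE LOW-TEMPERATURE ARRHENIUS LAW

Claude

*Autonomous unpublished manuscript*

The chemical diffusivity $D$ of interstitial atoms is studied for arbitrary finite-range configurational and saddle-point interactions, with no closure of the master equation. At fixed temperature we prove that $D=D_0[1-\kappa c^2+o(c^2)]$, where $D_0$ is the quasi-equilibrium expression of Vaks and Zhuravlev and $\kappa$ is given by a three-atom resistor network. For the low-temperature solid solution we obtain the exact activation energy and prefactor of $D$ from a finite network of cluster jumps. Here $D_0$ can be too large by an exponential factor. The low-temperature formula requires that clusters gliding along a line can turn at an extra cost below twice the smallest formation energy. We show that this threshold is sharp: beyond it, the description of transport by isolated clusters can also fail.

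## 1. INTRODUCTION

Calculating the diffusivity of an interstitial alloy Me-X from interatomic interactions is of particular interest where it cannot be measured, as for carbon in supercooled austenite. Starting from the master equation, Vaks and Zhuravlev (VZ) [1] obtained for the FCC lattice of pores

$$D_0=\gamma a^2\,b\,\frac{\partial z}{\partial c}. \tag{1}$$

Here $\gamma$ is the jump rate of an isolated atom, $a$ is the lattice constant, $z$ is the activity, $c$ is the mean occupation, and $b$ is an equilibrium correlator. Related expressions are used for surface diffusion [2]. Their derivation assumes that a flux of atoms leaves the effective interactions unrenormalized.

The exact diffusivity is given by an infinite-dimensional variational problem [3, 4], for which (1) is an upper bound. Better upper bounds follow from trial functions [5], and Shapira [6] has recently given a dual principle for lower bounds. Smoothness in $c$ is known for gases with product or Poisson equilibrium [7], and regularity has also been studied for mixing Gibbs states [8]. For the interacting Ising gas, the recent study [9] finds the correction to the static formula by simulation.

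In alloy physics, kinetic correlations are treated by the self-consistent mean-field theory [10] and by the kinetic cluster expansion [11], which adds the contributions of isolated clusters. These methods do not bound the effect of the other atoms on a moving cluster. Rigorous low-temperature results, such as [12], concern a single droplet rather than the diffusivity of an infinite solution.

This paper has two aims. The first is to find the leading error of Eq. (1) at fixed temperature. In Sec. 2 we derive an estimate which compares jumps in the infinite alloy with jumps of an isolated cluster. In Sec. 3 we use it to prove that (1) is exact to first order in $c$ and to obtain the exact second-order term, Eq. (23).

The second aim is to treat low temperatures, where the coefficients of this expansion can grow without bound. In Sec. 4 we derive the exact Arrhenius law (31) under an explicit condition on the turning of clusters. In Sec. 5 we apply the results to simple models and show that the threshold in this condition cannot be improved. Section 6 contains the conclusions.

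## 2. GENERAL RELATIONS FOR THE DIFFUSIVITY OF A DILUTE SOLUTION

### 2.1. The model and the variational expression for $D$

We identify a configuration with its set of occupied FCC sites. Distances are measured in units of the nearest-neighbor spacing, but $a$ is kept in the results. The energy is $H=\sum_{i<j}v_{ij}n_in_j$, the chemical potential is $\lambda$, and $z=e^{\beta\lambda}$ with $\beta=1/T$.

An atom at site $i$ jumps to an empty neighboring site $j$ at the rate

$$\gamma\exp\Big\{\beta\Big[\sum_{k\in\omega}v_{ik}-\Delta_{ij}(\omega)\Big]\Big\}, \tag{2}$$

where $\omega$ is the set of the other atoms. The saddle-point interaction obeys $\Delta_{ij}=\Delta_{ji}$ and $\Delta_{ij}(\emptyset)=0$.

Both $v$ and $\Delta$ are finite, independent of $T$, and invariant under the lattice symmetries. They have a finite range $r\ge1$: $v$ vanishes beyond $r$, and $\Delta_{ij}$ depends only on sites within $r$ of both $i$ and $j$. VZ take $\Delta_{ij}=\sum_k\Delta^{ij}_kn_k$. We do not need this additivity, so Metropolis rates are also covered.

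A *trial function* $F$ is the formal sum of all translates of a function of finitely many occupations. Its increment $\delta_{ij}F=F(\omega+j)-F(\omega+i)$ is a finite sum. Let $P$ be the formal sum of the $x$ coordinates of all atoms, so that $\delta_{ij}P=(j-i)_x$. We put

$$Q[\Psi]=z\sum_{ij}\big\langle w_{ij}(\delta_{ij}\Psi)^2\big\rangle,\qquad w_{ij}=(1-n_i)(1-n_j)e^{-\beta\Delta_{ij}}, \tag{3}$$

where the sum runs over the six bonds belonging to one site and $\langle\dots\rangle$ is the Gibbs average.

The factor $zw_{ij}$ is the rate (2) multiplied by the ratio of the Gibbs weights of $\omega+i$ and $\omega$. The variational form of the Green–Kubo formula [3, Part II, Proposition 2.2] therefore reads

$$D=\frac{\gamma M}{\chi},\qquad M=\inf_FQ[P+F],\qquad \chi=z\frac{\partial c}{\partial z}. \tag{4}$$

This is the diffusivity studied below. The choice $F=0$ gives $M_0=za^2b$ with $b=\langle w_{ij}\rangle$, which is Eq. (1). Thus $D/D_0=M/M_0\le1$.

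### 2.2. Equilibrium statistics of clusters

For a finite configuration $C$ of $|C|$ atoms we define

$$G(C)=H(C)-\lambda|C|,\qquad \lambda_0=\inf_{C\ne\emptyset}\frac{H(C)}{|C|},\qquad q=e^{-\beta(\lambda_0-\lambda)}. \tag{5}$$

We assume $\lambda<\lambda_0$, which is the whole range below condensation at $T=0$. The smallest formation energy $g=\min_{C\neq\emptyset}G(C)$ is then positive, and for $0<\alpha\le1$

$$e^{-\beta G(C)}\le e^{-\beta(1-\alpha)g}\,q^{\alpha|C|}. \tag{6}$$

The parameter $q$ tends to zero both when $z\to0$ at fixed $T$ and when $T\to0$ at fixed $\lambda$. Below, $K$ and $\delta$ denote positive constants that may change from line to line. They are uniform in the limit considered, and in the lower bounds on $M$ they never depend on $F$.

We call a set $R$-connected if its sites can be joined by steps of length at most $R$. There are at most $K^m$ such sets of $m$ sites containing a given site.

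If $\omega$ has no atom within $r$ of $C$, the Gibbs weight of $\omega\cup C$ is $e^{-\beta G(C)}$ times that of $\omega$. Hence, for $R\ge r$ and distinct sets $C_l$,

$${\rm Prob}\,(C_1,\dots,C_n\text{ are }R\text{-connected components})\le\prod_le^{-\beta G(C_l)}. \tag{7}$$

The $r$-components form a gas of mutually excluding polymers with weights at most $q^{|C|}$. For small $q$ its cluster expansion converges [13]. It gives a Gibbs state with the lattice symmetries, exponentially decaying correlations, and only finite components.

By (6) with $\alpha=1/4$, terms with two or more polymers contribute $O(e^{-3\beta g/2})$ to $\chi$. For $T\to0$ this gives

$$\chi=\chi_0e^{-\beta g}\,[1+O(e^{-\beta\delta})],\qquad \chi_0=\sum_{G(C)=g}|C|^2, \tag{8}$$

where configurations are counted up to translation.

### 2.3. Reducing jumps in the alloy to jumps of an isolated cluster

A *jump* $e=(B;i,j)$ takes the finite configuration $e^-=B+i$ to $e^+=B+j$. Its displacement, level and conductance are

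$$x_e=(j-i)_x,\qquad S(e)=G(B)-\lambda+\Delta_{ij}(B),\qquad k_e=e^{-\beta S(e)}. \tag{9}$$

Sums over a network count jumps up to translation and reversal. Sums along a path use the orientation of the path. We write $d\varphi_e=\varphi(e^+)-\varphi(e^-)$.

Fix a finite set $\mathcal E$ of jumps. Surround the midpoint of each bond by a ball of one common radius, so large that for every $e\in\mathcal E$ it contains all sites within $r$ of $B\cup\{i,j\}$. Let $1_e(\omega)$ indicate that $\omega$ has no atom in this ball. For $\Psi=pP+F$, with $p=0$ or $1$, we put

$$X_e=\Psi(\omega\cup e^+)-\Psi(\omega\cup e^-),\qquad Y_e=\langle1_eX_e\rangle,\qquad N_e=\langle1_eX_e^2\rangle^{1/2}.$$

In (3), keep only those configurations whose intersection with the ball is one of the sets $B$. These events are disjoint, so

$$Q[\Psi]\ge\sum_{e\in\mathcal E}k_eN_e^2\ge\sum_{e\in\mathcal E}k_eY_e^2. \tag{10}$$

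Let $\pi$ be a path of jumps from $\mathcal E$ leading from $C$ to its translate $C+s$. If $s\ne0$, let $\pi'$ be such a path from $C$ to $C+s'$, with $s$ and $s'$ linearly independent. Put $N_\pi=\max_{e\in\pi}N_e$. We shall show that, for fixed $\alpha\in(0,1]$ and small $q$,

$$\Big|\sum_{e\in\pi}(Y_e-px_e)\Big|\le Kq^{\delta}\big(N_\pi+e^{-\beta(1-\alpha)g}N_{\pi'}\big), \tag{11}$$

with the last term absent when $s=0$.

For $s=0$, the sum of the $X_e$ vanishes whenever all balls of the path are empty. The opposite event has probability $O(q)$, and (11) follows from the Schwarz inequality.

For $s\neq0$, a cluster that repeats the path $\pi$ eventually meets other atoms and must go around them. To describe the detours, put $\ell=\lfloor e^{\beta(1-\alpha)g}\rfloor$. Let the *cell* $(m,n)\in\mathbb Z^2$ consist of the vectors

$$y=(m\ell+l)s+ns',\qquad 0\le l<\ell.$$

The cell is *good* if all balls of the paths $\pi+y$ and $\pi'+y$ are empty for each of these $y$, and *bad* otherwise. One atom spoils at most $K_1$ cells, and one cell can be spoiled from at most $K_1\ell$ sites, with $K_1$ independent of $\ell$.

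If all cells of a finite set $W$ are bad, the $r$-components spoiling them contain at least $|W|/K_1$ atoms. Summing (7) over families of components gives, for any $\xi\ge1$,

$${\rm Prob}\,(W\text{ is bad})\le\xi^{-|W|}\exp\Big(|W|K_1\ell\sum_{C'\ni0}\xi^{K_1|C'|}e^{-\beta G(C')}\Big),$$

where $C'$ is $r$-connected. Take $\xi=q^{-\alpha/(2K_1)}$. By (6), the exponent is at most $|W|$ for small $q$. Therefore

$${\rm Prob}\,(W\text{ is bad})\le\epsilon^{|W|},\qquad\epsilon=3q^{\alpha/(2K_1)}. \tag{12}$$

Now define

$$\Phi(m,n)=\ell^{-2}\sum_{y\in(m,n)}\big[p|C|y_x+F(\omega\cup(C+y))-F(\omega)\big].$$

Between good horizontal neighbors, the increment of $\Phi$ is a convex combination of sums of $X_e$ along translates of $\pi$. Between good vertical neighbors, it is $1/\ell$ times such a combination for $\pi'$. Restricted to the event that both cells are good, each increment thus has root mean square at most $KV$, where $V=N_\pi+N_{\pi'}/\ell$.

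Let $I$ indicate that $(0,0)$ and $(1,0)$ are both good. Since $I\le1_e$ for the jumps involved and $\langle1-I\rangle\le2\epsilon$,

$$\big\langle I\,[\Phi(1,0)-\Phi(0,0)]\big\rangle=\sum_{e\in\pi}Y_e+O(\epsilon^{1/2}V). \tag{13}$$

Call a cell *exposed* if it lies in an infinite side-connected set of good cells. Let $I_0$ indicate that the origin is exposed, and let $(n_*,0)$ be the next exposed cell on the axis.

The function $\Phi(m,0)-p|C|s_xm$ is bounded and stationary in $m$. The first-return map preserves the measure on the event $I_0=1$. Kac's recurrence formula for an ergodic shift [14] gives $\langle I_0n_*\rangle=1$. Hence

$$\big\langle I_0\,[\Phi(n_*,0)-\Phi(0,0)]\big\rangle=p|C|s_x=p\sum_{e\in\pi}x_e. \tag{14}$$

The quantities averaged in (13) and (14) differ in only two cases.

(A) Both cells are good, but the origin is not exposed. It is then surrounded by a circuit of bad cells, with corner contacts allowed. By (12) this has probability $O(\epsilon)$, so the contribution is $O(\epsilon^{1/2}V)$.

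(B) The origin is exposed and $(1,0)$ is bad. Let $W$ be the set of bad cells connected to $(1,0)$ through sides or corners. Its exterior boundary consists of the cells that touch $W$ and are joined to infinity by a side-connected path avoiding $W$. For any finite $W$ connected in this way, the exterior boundary is side-connected [15].

This boundary consists of good cells and contains the origin. It also contains the first axis cell to the right that is joined to infinity outside $W$, and this cell is therefore $(n_*,0)$. For $|W|=m$, the difference in (14) is thus bounded by the sum of the absolute increments between good neighbors in a fixed square of side $Km$. Since ${\rm Prob}(|W|=m)\le(K\epsilon)^m$, the contribution is at most

$$KV\sum_{m\ge1}m^2(K\epsilon)^{m/2}=O(\epsilon^{1/2}V).$$

Comparison of (13) and (14) now proves (11).

## 3. DIFFUSIVITY TO SECOND ORDER IN CONCENTRATION

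### 3.1. The network of triplets and the upper bound

In this section $T$ is fixed and $z\to0$, so that $c=z+O(z^2)$ and $q=O(z)$.

Let the drift $J$ of a configuration be the sum, over all possible jumps, of the $x$ displacement times the rate (2), divided by $\gamma$. We expand it as

$$J=\sum_Aj(A)\prod_{i\in A}n_i.$$

The coefficients are translation invariant and odd under inversion, $j(-A)=-j(A)$. After enlarging $r$, they vanish when the diameter of $A$ exceeds $r$.

A set of one or two sites is a translate of its inverse, so $j(A)=0$ for $|A|\le2$. This is the symmetry by which VZ exclude a renormalization of pair interactions. It does not apply to triplets. A similar three-body onset of memory effects is known for Brownian particles [16].

Consider the network whose vertices are the three-atom configurations up to translation and whose edges are their jumps. Its conductances and sources are

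$$\tilde k_e=z^{-3}k_e,\qquad \zeta(C)=e^{-\beta H(C)}J(C)=\sum_{e^-=C}\tilde k_ex_e. \tag{15}$$

They do not depend on $z$. Only finitely many sources are nonzero, because $J(C)=j(C)$ for a triplet. We define

$$\kappa a^2=\sup_\varphi\Big[2\sum_C\zeta(C)\varphi(C)-\sum_e\tilde k_e(d\varphi_e)^2\Big], \tag{16}$$

where $\varphi$ has finite support on this network.

Take $F=\sum_{|C|=3}\varphi(C)\prod_{i\in C}n_i$ in (4). Its increment vanishes unless at least two other atoms lie in a fixed neighborhood of the bond. Exactly the pair $B$ is found there with probability $z^2e^{-\beta H(B)}[1+O(z)]$, and three or more atoms with probability $O(z^3)$. Hence

$$Q[P+F]=M_0+z^3\sum_e\tilde k_e\big[2x_e\,d\varphi_e+(d\varphi_e)^2\big]+O(z^4).$$

Since $\sum_e\tilde k_ex_e\,d\varphi_e=-\sum_C\zeta\varphi$, we obtain

$$M\le M_0-\kappa a^2z^3+o(z^3). \tag{17}$$

### 3.2. The lower bound and the resulting expansion

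We must show that no trial function does better, however its range and its number of sites depend on $z$. Write $Q[P+F]=M_0+2L[F]+Q[F]$. Detailed balance gives

$$L[F]=-\langle J_0F\rangle,\qquad J_0=\sum_{A\ni0}\frac{j(A)}{|A|}\prod_{i\in A}n_i.$$

The sum over translates in $F$ converges because $\langle J_0\rangle=0$ and correlations decay exponentially.

We transform this average by a cluster reflection of the kind used in geometric Monte Carlo algorithms [17]. For a configuration $\eta$ containing the origin, let $A$ be the part of $\eta$ lying in the $r$-component of the origin in $\eta\cup(-\eta)$. This component is finite, since all conditional occupation probabilities are $O(z)$.

We have $J_0(\eta)=J_0(A)$. The remainder $\omega=\eta\setminus A$ is restricted only by having no atom in the $r$-neighborhood $U_A$ of $A\cup(-A)$. The indicator $1_A$ of this restriction is the same for $A$ and $-A$, and so is $G$. Pairing these two sets gives

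$$L[F]=\frac12\sum_AJ_0(A)\,e^{-\beta G(A)}\big\langle1_A\,[F(\omega\cup(-A))-F(\omega\cup A)]\big\rangle. \tag{18}$$

There are at most $K^m$ terms with $|A|=m$, and only $m\ge3$ contributes. The set $U_A$ is connected and has at most $Km$ sites. By setting the occupations of the leaves of a spanning tree one after another, $A$ can be turned into $-A$ by a path $\pi_A$ of at most $Km^2$ jumps inside $U_A$.

For a jump $e=(B;i,j)$ of this path, inserting $B$ into $\omega$ multiplies the Gibbs weight by at least $z^{m-1}K^{-m}$. Thus (3) gives, with $\Psi=F$,

$$\langle1_AX_e^2\rangle\le(K/z)^m\,Q[F]. \tag{19}$$

The terms of (18) with a given $m$ therefore total at most $(Kz)^{m/2}Q[F]^{1/2}$. Those with $m\ge4$ total $O(z^2Q[F]^{1/2})$.

In the finitely many terms with $m=3$, choose the balls of Sec. 2.3 so large that $1_e\le1_A$. The two indicators differ with probability $O(z)$. By (19), replacing $1_A$ with $1_e$ again costs $O(z^2Q[F]^{1/2})$. Consequently

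$$L[F]=z^3\sum_e\theta^0_eY_e+O(z^2Q[F]^{1/2}), \tag{20}$$

where the flow $\theta^0$ sends the current $\zeta(A)/6$ along $\pi_A$ for every triplet $A\ni0$. Each triplet has three translates containing the origin, and $\zeta$ is odd. Hence $\theta=\theta^0$ satisfies

$$\sum_e\theta_e\,d\varphi_e=-\sum_C\zeta(C)\varphi(C)\quad\text{for all }\varphi. \tag{21}$$

Let $\theta$ be any finitely supported flow obeying (21). Then $\theta-\theta^0$ is a finite combination of closed walks in the network, and each walk represents a path from a triplet to one of its translates. Include these paths, and a transverse path for each, in $\mathcal E$.

By (10), $N_e\le Kz^{-3/2}Q[F]^{1/2}$. Relation (11) with $p=0$ and $\alpha=1$ then allows us to replace $\theta^0$ by $\theta$ in (20), with an error $O(z^{3/2+\delta}Q[F]^{1/2})$. The Schwarz inequality and (10) give

$$L[F]^2\le z^3Q[F]\Big[\sum_e\theta_e^2/\tilde k_e+O(z^\delta)\Big].$$

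Minimizing $2L+Q$ under this restriction, we find

$$M\ge M_0-z^3\sum_e\theta_e^2/\tilde k_e-O(z^{3+\delta}). \tag{22}$$

It remains to show that the infimum of $\sum\theta_e^2/\tilde k_e$ over these flows is $\kappa a^2$. In this norm, the orthogonal complement of the finite circulations consists of the flows $\tilde k\,d\varphi$ of finite energy. The infimum therefore equals the supremum (16) taken over all $\varphi$ of finite energy.

Such a $\varphi$ is a permutation-symmetric function of two relative positions. It is thus a function on $\mathbb Z^6$ with the points of coinciding atoms removed. Extend it to each removed point by copying a nearby value. Nearby triplets are joined by a bounded number of jumps, and $\tilde k_e$ is bounded above and below, so the extension has a square-summable gradient.

By Fourier transformation, a square-summable gradient on $\mathbb Z^6$ is a limit of gradients of finitely supported functions. Symmetrizing these functions shows that the two suprema coincide.

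Combining (17), (22) and $M_0=za^2[1+O(z)]$, we arrive at the first result:

$$\boxed{\,D=\gamma a^2\,b\,\frac{\partial z}{\partial c}\,\big[1-\kappa(T)\,c^2+o(c^2)\big].\,} \tag{23}$$

Finitely supported potentials in (16) and flows in (21) give lower and upper bounds that converge to $\kappa$. In particular, $(d\varphi_e)^2\le2\varphi(e^+)^2+2\varphi(e^-)^2$ yields

$$\sum_C\frac{\zeta(C)^2}{2\sum_{e^-=C}\tilde k_e}\le\kappa a^2\le\sum_e\frac{(\theta^0_e)^2}{\tilde k_e}. \tag{24}$$

Equation (1) is therefore correct to second order if and only if every isolated triplet has zero drift.

## 4. ARRHENIUS LAW FOR THE LOW-TEMPERATURE SOLID SOLUTION

### 4.1. The network of mobile clusters

We now fix $\lambda<\lambda_0$ and let $T\to0$. Since $S(e)\ge(\lambda_0-\lambda)|B|-K$, jumps below any given level involve a bounded number of atoms, and their levels take finitely many values. We define

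$$\Gamma(C,s)=\min_{\pi:\,C\to C+s}\ \max_{e\in\pi}S(e),\qquad \Gamma=\min_{C\ne\emptyset,\ s\ne0}\Gamma(C,s). \tag{25}$$

A single atom gives $\Gamma\le-\lambda$.

We call a jump *allowed* if $S\le\Gamma$ and *low* if $S<\Gamma$. Allowed jumps involve at most some number $N_0$ of atoms. Configurations joined by allowed jumps form a *class*. A class is *mobile* if it contains two distinct translates of a configuration.

We first show that low jumps keep every configuration within a fixed distance $\rho$ of its original set of sites. Suppose this holds, with distance $\rho'$, for fewer than $N$ atoms.

Let a configuration of $N$ atoms split into two nonempty parts more than $2\rho'+r+1$ apart. While the parts do not interact, the level of a jump equals its level in the moving part plus the value $G\ge g$ of the other part. An *allowed* jump of the whole is then a *low* jump of one part. Each part thus stays within $\rho'$ of its origin, the parts never interact, and the class is finite.

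Configurations of $N$ atoms with no such split have bounded diameter, so there are finitely many of them up to translation. Low jumps cannot join two distinct translates. Hence a set of configurations connected by low jumps either contains a split configuration or is, up to translation, one of finitely many finite sets. This completes the induction, which starts at $N=1$ and ends at $N_0$.

The same argument shows that every class is finite or mobile, and that mobile classes contain only configurations of bounded diameter. Up to translation, these configurations and their allowed jumps form a *finite* network $\mathcal N$, independent of $T$. We define its conductivity by

$$\sigma=\min_\varphi\Big\{\sum_{e\in\mathcal N,\ S(e)=\Gamma}(x_e+d\varphi_e)^2\ :\ x_e+d\varphi_e=0\text{ on the low jumps of }\mathcal N\Big\}. \tag{26}$$

The constraints are consistent, because a closed walk of low jumps has zero displacement. By cubic symmetry some closed walk in $\mathcal N$ has nonzero $x$ displacement, so $\sigma>0$.

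### 4.2. The upper bound

We need a trial function that cancels all motion in finite classes. Put $R_N=2\rho N+r+1$. On configurations of at most $N_0$ atoms we construct a function $\psi$, with $\psi(\emptyset)=0$, having the following properties.

(A) The difference $\psi-P$ is translation invariant.

(B) On each finite class $\psi$ is constant. On mobile classes $\psi=P+\varphi$, where $\varphi$ is a minimizer of (26). In particular, low jumps never change $\psi$.

(C) $\psi(C_1\cup C_2)=\psi(C_1)+\psi(C_2)$ whenever the parts are more than $R_N$ apart, where $N=|C_1|+|C_2|$.

We use induction on $N$. Mobile classes contain no splits of this size, so (B) defines $\psi$ on them. On a finite class with no such split, let $\psi$ be the mean of $P$ over the class. On any other class, define $\psi$ by (C), using one split of one member.

We must check that the last value does not depend on the choice. By Sec. 4.1, a split persists throughout the class, with a gap above $R_N-2\rho=R_{N-1}$. Its parts move by low jumps, so the sum in (C) is unchanged. Two choices can therefore be compared in the same configuration. There, property (C) for fewer atoms expresses both sums through the four intersections of their parts, so the sums are equal.

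Let $R=R_{N_0}$, and let $F$ be the sum of $\psi(C)-P(C)$ over all $R$-components with at most $N_0$ atoms. This is a trial function whose increments are bounded independently of $T$.

For a bond $ij$, let $B\cup\{i,j\}$ be the $R$-component of $\omega\cup\{i,j\}$ containing the bond. A given $B$ has probability at most $e^{-\beta G(B)}$, and it determines $\Delta_{ij}$ and $\delta_{ij}F$. Therefore

$$Q[P+F]\le\sum_ek_e\,\big[d(P+F)_e\big]^2,$$

where the sum runs over jumps with $R$-connected $B\cup\{i,j\}$.

For allowed jumps, (C) shows that the increment is $d\psi_e$. By (B), they contribute at most $\sigma e^{-\beta\Gamma}$. The remaining levels exceed $\Gamma$ by a fixed gap. There are at most $K^m$ jumps with $|B|=m$, and their levels grow at least linearly with $m$. Hence, for all interactions,

$$M\le\big[\sigma+O(e^{-\beta\delta})\big]e^{-\beta\Gamma}. \tag{27}$$

### 4.3. The lower bound and the resulting law

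A cluster that moves only along one line cannot avoid obstacles without turning. We therefore introduce the *turning condition*: whenever $s\ne0$ and $\Gamma(C,s)=\Gamma$, there is a vector $s'$, linearly independent of $s$, such that

$$\Gamma(C,s')<\Gamma+2g. \tag{28}$$

It holds automatically if every mobile class can move in at least two independent directions.

Assume (28). Choose a basis of closed walks in $\mathcal N$, and a turning path $\pi'$ for each walk with nonzero displacement. Let $\mathcal E$ consist of $\mathcal N$ and these paths. Fix $\alpha>0$ so small that all their levels are at most $\Gamma+2(1-\alpha)g$.

By (27), we need only consider $F$ with $Q[P+F]\le Ke^{-\beta\Gamma}$. Then (10) gives

$$|Y_e|\le N_e\le Ke^{\beta[S(e)-\Gamma]/2}. \tag{29}$$

The right-hand side of (11), with $p=1$, is thus $O(e^{-\beta\delta})$ on every basis walk. Integrating $Y_e-x_e$ along a spanning forest of $\mathcal N$, we obtain a potential $\varphi$ with

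$$Y_e=x_e+d\varphi_e+O(e^{-\beta\delta}).$$

On low jumps, (29) gives $Y_e=O(e^{-\beta\delta})$. The constraints in (26) form a fixed consistent linear system, so a change of $\varphi$ by $O(e^{-\beta\delta})$ makes them exact. Using (10) once more,

$$Q[P+F]\ge e^{-\beta\Gamma}\sum_{e\in\mathcal N,\ S(e)=\Gamma}Y_e^2\ge\big[\sigma-O(e^{-\beta\delta})\big]e^{-\beta\Gamma}. \tag{30}$$

Equations (8), (27) and (30) give the second result. For every $\lambda<\lambda_0$ at which (28) holds,

$$\boxed{\,D=\gamma\,\frac{\sigma}{\chi_0}\,e^{-\beta(\Gamma-g)}\big[1+O(e^{-\beta\delta})\big].\,} \tag{31}$$

If $\gamma\propto e^{-\beta E_{ac}}$, the activation energy at fixed $\lambda$ is $E_{ac}+\Gamma-g$. The quantity $\sigma$ is a sum over the mobile species, so (31) also justifies the addition of isolated-cluster contributions [11] to leading order.

Without (28), the exponent can still be bounded on both sides. Take any $C$ and independent $s,s'$; by symmetry we may assume $s_x\ne0$. Relations (10) and (11) give

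$$|C||s_x|\le K\,Q[P+F]^{1/2}\Big(e^{\beta\Gamma(C,s)/2}+e^{\beta\Gamma(C,s')/2-\beta(1-\alpha)g}\Big).$$

Since $\alpha$ can be arbitrarily small, all limit points of $-T\ln M$ lie between $\Gamma$ and

$$\Gamma^*=\min_{C,s,s'}\max\{\Gamma(C,s),\ \Gamma(C,s')-2g\}. \tag{32}$$

Let us compare these results with Eq. (1). Put $S_0=\min_eS(e)$ and $\sigma_0=\sum_{S(e)=S_0}x_e^2$. Relation (10) and the summation of Sec. 4.2, both with $F=0$, give $M_0=[\sigma_0+O(e^{-\beta\delta})]e^{-\beta S_0}$. Therefore

$$\frac D{D_0}\le\frac\sigma{\sigma_0}\,e^{-\beta(\Gamma-S_0)}\big[1+O(e^{-\beta\delta})\big], \tag{33}$$

with equality under (28).

The quasi-equilibrium formula is governed by the most frequent jumps, and it is exponentially too large when these jumps cannot translate any cluster. On the other hand, suppose $G(B)+\Delta_{ij}(B)>0$ for all nonempty $B$, as happens when $\Delta\ge0$. Then only single-atom jumps are allowed, and $D/D_0\to1$ exponentially fast for any $v$.

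## 5. CALCULATIONS FOR SIMPLE MODELS OF INTERACTIONS

### 5.1. Carbon in austenite

For additive $\Delta$, an atom at $y$ multiplies the rate of the jump $0\to t$ by $1+f_t(y)$, where

$$f_t(y)=(1-\delta_{yt})\exp\{\beta[v_{0y}-\Delta^{0t}_y]\}-1.$$

By Sec. 3.1, the drift of a triplet $\{0,y,y'\}$ is $\sum_tt_xf_t(y)f_t(y')$ plus the two similar terms for the other atoms.

Take the interactions of Tables 1 and 2 of [1], set to zero beyond the listed shells. Choose $y=(4,3,1)a/2$ and $y'=(-2,-2,0)a/2$. These two atoms are too far apart to affect each other's jumps, so only the term for the atom at the origin remains.

The factor $f_t(y)$ is nonzero only for $t=(1,1,0)a/2$. For this jump, $y$ has $v=0$ and $\Delta_{19}=-59$ K, while $y'$ has $v_4=46$ K and $\Delta_{12}=564$ K. Thus

$$J=\frac a2\big(e^{59\,{\rm K}/T}-1\big)\big(e^{-518\,{\rm K}/T}-1\big)\ne0.$$

By (24), $\kappa>0$ at every temperature. For this model of austenite, Eq. (1) overestimates $D$ precisely at relative order $c^2$.

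### 5.2. Attraction to the nearest sites of the saddle point

Let $v=0$. Then $g=-\lambda$, $\chi_0=1$, and the sites are independently occupied with probability $c\simeq e^{-\beta g}$. Let $\Delta^{ij}_k=-u$ on the four common neighbors of $i$ and $j$ and zero elsewhere, with $g<u<4g/3$.

A jump with $n$ atoms on these four sites and $n'$ further atoms has level $S=g-n(u-g)+n'g$. So $S\le2g-u$ holds exactly when $n'=0$ and $n\ge1$. The jumping atom must then be a neighbor of all the others, both before and after the jump.

Each of the four sites has exactly one neighbor among the other three. If $|B|\ge2$ and $B$ is not a nearest-neighbor pair, the atoms of $B$ can therefore never move by such jumps. If $B$ is such a pair, the triplet remains on one tetrahedron.

Only the nearest-neighbor dimer is mobile. It moves by $60^\circ$ rotations in several independent directions, so $\Gamma=2g-u$ and (28) holds. Inversion symmetry makes $\varphi=0$ optimal in (26), which gives $\sigma=4a^2$. We obtain

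$$D\simeq4\gamma a^2\,ce^{\beta u},\qquad D_0\simeq\gamma a^2\,(ce^{\beta u})^4, \tag{34}$$

with exponentially small relative errors. Equation (1) thus overestimates the lowering of the activation energy by a factor of four.

### 5.3. Gliding dimers and sharpness of the turning condition

Again let $v=0$. For the bond $(i,i+t)$, put $\Delta=-u$ on the two collinear sites $i-t$ and $i+2t$. Atoms on these sites will be called *helpers*. Put $\Delta=2u$ on all sites whose distance from the midpoint lies in $[3,4]$, and call a jump *blocked* if one of these sites is occupied. All other $\Delta$ vanish, and $g<u\le3g$.

The gliding mechanism is that of the constrained lattice gas of [18]. Confinement of gliding clusters by solutes is known from studies of irradiated metals [19].

A jump with two helpers preserves the convex hull of the configuration. A mobile class must therefore use a jump with at most one helper. Such a jump has $S\ge2g-u$, with equality only for an isolated dimer.

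The dimer glides by the steps $\{0,t\}\to\{0,2t\}\to\{t,2t\}$. Hence $\Gamma=2g-u$. For each of the six directions, $\mathcal N$ has a cycle of two edges with displacement $2t_x$, so $\sigma=2a^2$.

To leave its row the dimer needs jumps without a helper, and it can do so at the level $2g=\Gamma+u$. Condition (28) is thus exactly $u<2g$, and (31) gives

$$D\simeq2\gamma a^2\,ce^{\beta u},\qquad g<u<2g. \tag{35}$$

For $2g\le u\le3g$, Eq. (32) gives $\Gamma^*\le0$. We now prove the matching bound $M\le K$.

Call the $3.5$-connected components *groups*. In an unblocked jump, every other atom is either closer than $3.5$ to both $i$ and $j$, or farther than $3.5$ from both. Unblocked jumps therefore preserve the division into groups. We take $F=F_1+F_2$, defined as follows.

(A) $F_1$ is the sum of $\bar P(C)-P(C)$ over groups of three to five atoms. Here $\bar P(C)$ is the mean of $P$ over the configurations that the isolated group can reach by unblocked jumps with two helpers. There are finitely many, since the hull is fixed.

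(B) $F_2$ is the sum of $-2t_xh$ over groups of the form $\{i,i+t\}$ or $\{i,i+2t\}$, with one orientation $t$ fixed for each row direction. Here $h$ is the distance from the center of the dimer back to the nearest one-atom group on its row.

The sum $F_2$ is not local, but replacing $h$ by $\min(h,h_0)$ makes it so. The estimates below allow $h_0\to\infty$ at fixed $T$ by dominated convergence.

Consider first the unblocked jumps with helpers. The increment of $P+F$ vanishes for two-atom groups. It also vanishes for jumps with two helpers in groups of at most five atoms. In the remaining cases $F_2$ is unchanged and the increment is bounded. These cases require either one helper and at least three atoms near the bond, or two helpers and at least six. Their contribution to $Q$ is at most

$$K\big(c^3e^{\beta u}+c^6e^{2\beta u}\big)\le K.$$

All other jumps have $w_{ij}\le1$. They contribute at most $Kz[1+\langle(\delta_{ij}F_2)^2\rangle]$, with the average restricted to $n_i=n_j=0$.

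A jump changes groups of one or two atoms only inside the ball $U$ of radius 8 around the bond. On each row meeting $U$, take the interval between the nearest one-atom groups outside $U$ on the two sides. Let $\Lambda$ be its length, and let $n$ be the number of pairs of atoms of $\omega$ in it at distance 1 or 2. Then

$$|\delta_{ij}F_2|\le K\sum_{\rm rows}\Lambda\,(n+1_U), \tag{36}$$

where $1_U$ indicates that $\omega$ has an atom in $U$. The number of rows is bounded.

Sites spaced by 8 along a row are one-atom groups independently, each with probability at least $c/2$. Hence ${\rm Prob}(\Lambda>l)\le Ke^{-cl/K}$, even when up to four specified sites are conditioned to be occupied. This gives $\langle\Lambda^21_U\rangle\le Kc\cdot c^{-2}$.

In $\langle\Lambda^2n^2\rangle$, we expand $n^2$ as a sum over two pairs of sites. By the same tail bound, each free position contributes a factor $K/c$, and $\Lambda^2$ contributes $K/c^2$. Overlapping pairs thus give at most $Kc^2c^{-1}c^{-2}$, and disjoint pairs at most $Kc^4c^{-2}c^{-2}$.

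Therefore $\langle(\delta_{ij}F_2)^2\rangle\le K/c$, and $M\le K$. Together with (32), this gives $T\ln M\to0$, that is,

$$D=\gamma a^2\,c^{-1+o(1)},\qquad 2g\le u\le3g. \tag{37}$$

For $u>2g$, this is exponentially smaller than the isolated-cluster value (35). The coefficient 2 in (28) therefore cannot be increased.

Equation (37) has a simple interpretation. An atom joins a dimer at a rate of order $\gamma c$, and the dimer glides a distance of order $a/c$ before it is stopped. Faster gliding then adds nothing to transport.

## 6. CONCLUSIONS

We have derived two exact asymptotic expressions for the diffusivity of interstitial atoms with finite-range interactions of any sign and strength.

At fixed temperature, the quasi-equilibrium formula (1) is exact to first order in concentration. Its relative error is $\kappa c^2+o(c^2)$, with $\kappa$ given by the triplet network (16). This coefficient vanishes only if all triplets have zero drift. It is positive for the carbon–carbon interactions of [1], although we have not evaluated it numerically.

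At low temperature, Eq. (31) gives both the activation energy and the prefactor. They are determined by the lowest level at which a cluster can be translated and by a finite network at that level. Equation (1) uses the lowest level of any jump instead, and can be exponentially too large.

The law (31) holds when every mobile cluster can turn at an extra cost below $2g$. The model of Sec. 5.3 shows that this threshold is sharp, and that isolated-cluster theories can fail beyond it even at exponentially small concentration. For general interactions beyond the threshold we obtain only the bounds (27) and (32), and the exact exponent remains open.
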